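\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf A Concordance Index that is Proper at Every Sample Size and for Every Lifetime Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When individuals are compared by their predicted hazard rates, the true survival model is known to maximise the large-sample limit of Harrell's concordance index. We show that the limit cannot be dropped: for every sample size $n\geq3$, an incorrect model can have a higher expected index than the true one. We then construct a concordance index that is exactly proper for every $n$, all lifetime distributions and all conditionally independent censoring. It is an explicit weighted average over the comparable pairs. On every data set with $K>0$ such pairs it is within $10/\sqrt K$ of Harrell's index, and no proper statistic improves on this order. We also characterise all weights that give a proper index. Our index compares predicted distributions two at a time, and this is unavoidable. For any measurable way of turning a predicted distribution into a time-varying risk score, there is a model in which almost perfect discrimination is possible but the score, computed from the true distributions, does essentially no better than guessing.
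\end{abstract}

\section{Introduction}\label{sec:intro}

Survival models are often chosen by computing the concordance index of \citet{Harrell1984} on a validation sample. Such a comparison should not be biased against the true model. In the theory of scoring rules this requirement is called propriety, and it concerns the expected value of the score that is actually computed \citep{Gneiting2007}. For the concordance index it has so far been studied in the limit of an infinite validation sample.

Our notation follows \citet{GM2022}. The triples $(X_i,U_i,Z_i)$ of lifetime, censoring time and covariate are independent and identically distributed, with $X_i,U_i\in[0,\infty]$ and $X_i\perp\!\!\!\perp U_i\mid Z_i$. We write $F_z$ for the distribution of $X_i$ given $Z_i=z$. The outcome of individual $i$ is $O_i=(T_i,D_i)$, where $T_i=X_i\wedge U_i$ and $D_i=\I(X_i\leq U_i,X_i<\infty)$. An ordered pair $(i,j)$ with $i\neq j$ is comparable if $\Delta_{ij}=D_i\,\I(T_i\leq T_j)$ equals one. In a sample of size $n$, let
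$$
K=\sum_{i\neq j}\Delta_{ij},\qquad N=\sum_iD_i,\qquad \pi_{comp}=E\Delta_{12}.
$$

A \emph{comparison rule} is a measurable function $\kappa(t,z,z')\in[0,1]$ with $\kappa(t,z,z')+\kappa(t,z',z)=1$. We abbreviate $\kappa(t,Z_i,Z_j)$ to $\kappa_{ij}(t)$. A time-varying risk score $q$ gives the rule
$$
\kappa_{ij}(t)=\I[q(t|Z_i)>q(t|Z_j)]+\tfrac12\I[q(t|Z_i)=q(t|Z_j)],
$$
and we then use $q$ in place of $\kappa$ as a subscript. Harrell's index and its population version are
$$
c^n_\kappa=\frac1K\sum_{i\neq j}\Delta_{ij}\kappa_{ij}(T_i),\qquad
C_\kappa=\frac{E[\Delta_{12}\kappa_{12}(T_1)]}{\pi_{comp}},
$$
with $c^n_\kappa=1/2$ if $K=0$.

We call a bounded statistic $S(O_1,\dots,O_n;\hat F_1,\dots,\hat F_n)$ of the outcomes and the predicted distributions \emph{proper} if
\begin{equation}\label{eq:proper}
E\,S(O_1,\dots,O_n;\hat F_1,\dots,\hat F_n)\leq E\,S(O_1,\dots,O_n;F_1,\dots,F_n)
\end{equation}
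for all predictions, whenever $X_1,U_1,\dots,X_n,U_n$ are independent and $X_i\sim F_i$. This is the situation above after conditioning on the covariates.

\citet{Blanche2019} showed that the concordance index can favour incorrect predictions of risk at a fixed horizon, and \citet{Rindt2022} showed that the time-dependent index of \citet{Antolini2005} is not proper. \citet{Nowak2023} studied the maximisers among time-constant scores. On the positive side, \citet{Sun2020} proved that the hazard rate maximises the time-dependent ROC curve of \citet{Heagerty2005} and its integrated concordance. The result we build on is that of \citet[Theorems 1 and 2]{GM2022}. For bounded censoring times, and lifetimes that are either absolutely continuous or integer valued, they prove that $c_q^n\to C_q$ in probability and that $q$ maximises $C_q$ exactly when it orders individuals as the hazard rate does. All of this concerns population quantities.

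The closest finite-sample result known to us is due to \citet{Byrne2016}. For binary outcomes he showed that the empirical AUC can be improper under dependence, but is proper when the outcomes are independent. His reason is that the random denominator does not depend on which member of a pair had the event. With censored lifetimes this reason fails even under independence, because $K$ depends on what later happens to the other member.

Our main result (Section~\ref{sec:main}) extends the theorems of Gandy and Matcham from the limit to every sample size, and from their two classes of distributions to all distributions. It requires two changes to the index: the comparable pairs are reweighted slightly, and predictions are compared in pairs rather than through a risk score. The remaining sections show that both changes are needed. Section~\ref{sec:char} finds all proper weights. Section~\ref{sec:harrell} shows that $c^n_\kappa$ is improper for every $n\geq3$ and that our correction has the smallest possible order. Section~\ref{sec:scores} shows that no risk score can replace the pairwise comparison.

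\section{Arbitrary Event Time and Sample Size}\label{sec:main}

A general distribution need not have a hazard rate, but it has a discrete hazard on any grid. Let $I_r(t)$ be the interval $[a2^{-r},(a+1)2^{-r})$, $a\in\{0,1,\dots\}$, that contains $t$, and put
$$
h_r(t,F)=\frac{F(I_r(t))}{F([\inf I_r(t),\infty])},\qquad 0/0=0.
$$
Let $\chi(t;F,G)$ be $1$ if $h_r(t,F)>h_r(t,G)$ for all large $r$, be $0$ if $h_r(t,F)<h_r(t,G)$ for all large $r$, and be $1/2$ otherwise. We evaluate predictions through $\kappa_{ij}(t)=\chi(t;\hat F_i,\hat F_j)$. The true model gives the rule
$$
\kappa^*(t,z,z')=\chi(t;F_z,F_{z'}).
$$

We next define the weights. A superscript such as $-jl$ on $K$ or $N$ means that the count is taken after deleting the individuals listed. Suppose $K>0$. Let $\sigma$ be the earliest event time, and call a comparable pair $(i,j)$ \emph{initial} if $T_i=\sigma$. The set $\mathcal I$ of initial pairs is not empty. Each $(i,j)\in\mathcal I$ distributes a unit of weight as follows. Every comparable pair $(k,l)$ that involves neither $i$ nor $j$ receives
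\begin{equation}\label{eq:v}
v^{ij}_{kl}=\frac1{K^{-jl}+N^{-ijl}}.
\end{equation}
The pair $(i,j)$ itself receives the remainder $v^{ij}_{ij}$, which is one minus the sum of the terms (\ref{eq:v}). All other pairs receive nothing. Our index is
\begin{equation}\label{eq:index}
\tilde c^{\,n}_\kappa=\sum_{k\neq l}\tilde w_{kl}\,\kappa_{kl}(T_k),\qquad
\tilde w_{kl}=\frac1{|\mathcal I|}\sum_{(i,j)\in\mathcal I}v^{ij}_{kl},
\end{equation}
where the first sum runs over comparable pairs. If $K=0$ we set all weights to zero and $\tilde c^{\,n}_\kappa=1/2$. For example, the outcomes $(1,1),(2,1),(3,0),(4,0)$ give weight $1/3$ to the pair $(1,2)$ and weight $1/6$ to each of the other four comparable pairs.

To describe the maximisers, let $H_i(dt)=P(T_i\in dt,D_i=1\mid Z_i)$ and $y_i(t)=P(T_i\geq t\mid Z_i)$, and define the finite signed measure
$$
\nu_{ij}(dt)=y_j(t)H_i(dt)-y_i(t)H_j(dt).
$$

\begin{theorem}\label{thm:main}
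Let $n\geq2$, and let the conditional distributions of the lifetimes and censoring times be arbitrary.
\begin{enumerate}[(a)]
\item The index $\tilde c^{\,n}$ is proper. Moreover, every comparison rule $\kappa$ satisfies
$$
E[\tilde c^{\,n}_\kappa\mid Z_1,\dots,Z_n]\leq E[\tilde c^{\,n}_{\kappa^*}\mid Z_1,\dots,Z_n]\quad\text{almost surely}.
$$
\item If $\pi_{comp}>0$, then $\kappa$ maximises $E\tilde c^{\,n}_\kappa$ if and only if it maximises $C_\kappa$, and this holds if and only if
\begin{equation}\label{eq:concordant}
E\int|\kappa_{12}-\kappa^*_{12}|\,d|\nu_{12}|=0.
\end{equation}
\item On every data set with $K>0$, the weights $\tilde w_{kl}$ are non-negative and sum to one, and for every $\kappa$
$$
|\tilde c^{\,n}_\kappa-c^n_\kappa|\leq\frac{5N}{K}\leq\frac{10}{\sqrt K}.
$$
If $n\neq3$ and the data contain neither censoring nor ties, then $\tilde c^{\,n}_\kappa=c^n_\kappa$. If $\pi_{comp}>0$, then almost surely $\tilde c^{\,n}_\kappa-c^n_\kappa=O(1/n)$ and $\tilde c^{\,n}_\kappa\to C_\kappa$.
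\end{enumerate}
\end{theorem}

When there is a hazard rate $\alpha$, we have $\nu_{12}(dt)=y_1(t)y_2(t)\{\alpha(t|Z_1)-\alpha(t|Z_2)\}dt$, and likewise with counting measure in discrete time. For a risk score, (\ref{eq:concordant}) is then the condition of Gandy and Matcham. In particular, in their settings one may simply use $q=\alpha$ in (\ref{eq:index}). By (c), the new index lies in $[0,1]$, equals one when all comparable pairs are correctly ordered, and has the same $\sqrt n$ limit distribution as Harrell's.

The proof rests on three lemmas. In the first two we condition on the covariates, so the individuals are independent but need not be identically distributed.

\begin{lemma}\label{lem:hahn}
We have $\kappa^*_{ij}=1$ almost everywhere for the positive part of $\nu_{ij}$, and $\kappa^*_{ij}=0$ almost everywhere for its negative part.
\end{lemma}

A \emph{weighted index} is a statistic
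$$
S_\kappa=\frac12+\sum_{i\neq j}w_{ij}\Big\{\kappa_{ij}(T_i)-\frac12\Big\},
$$
where the $w_{ij}\in[0,1]$ are measurable functions of $O_1,\dots,O_n$ that vanish unless $\Delta_{ij}=1$. Say that $i$ \emph{fails ahead of} $j$ at $t$ if $O_i=(t,1)$, $T_j\geq t$ and $O_j\neq(t,1)$. Write $O_{-ij}$ for the outcomes of everyone except $i$ and $j$. We call the weights \emph{impartial} if there are functions $\phi_{ij}=\phi_{ji}$ such that
\begin{align*}
w_{ij}&=\phi_{ij}(t,O_{-ij})&&\text{whenever $i$ fails ahead of $j$ at $t$},\\
w_{ij}&=w_{ji}&&\text{whenever }O_i=O_j=(t,1).
\end{align*}
Thus the weight of a pair may depend on the time of its first event and on all other individuals. It may not depend on which member failed or on the fate of the survivor.

\begin{lemma}\label{lem:mean}
For impartial weights, put $W_{ij}(t)=E\phi_{ij}(t,O_{-ij})$. Then
$$
ES_\kappa=\frac12+\sum_{i<j}\int W_{ij}\Big(\kappa_{ij}-\frac12\Big)d\nu_{ij}.
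$$
\end{lemma}

This lemma combines the calculation of Gandy and Matcham, which has constant weights, with Byrne's conditioning on the rest of the sample. The difficulty lies in finding impartial weights that sum to exactly one and are nearly equal. A similar problem arises in the impartial division of a sum of money \citep{deClippel2008}, from which we take the word. Our solution uses the fact that the earliest event is comparable with everyone still at risk, so an initial pair is always available to absorb the remainder.

\begin{lemma}\label{lem:weights}
The weights $\tilde w_{kl}$ are impartial. If $K>0$, they are non-negative, sum to one and satisfy
$$
\sum_{(k,l):\,\Delta_{kl}=1}\Big(\frac1K-\tilde w_{kl}\Big)^+\leq\frac{5N}K.
$$
If $n\neq3$ and there is neither censoring nor a tie, every comparable pair has weight $1/K$.
\end{lemma}

The three lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
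By Lemma~\ref{lem:weights}, $\tilde c^{\,n}_\kappa$ is a weighted index with impartial weights. For any such index, Lemmas~\ref{lem:hahn} and~\ref{lem:mean} give, conditionally on the covariates,
\begin{equation}\label{eq:regret}
E(S_{\kappa^*}-S_\kappa)=\sum_{i<j}\int W_{ij}\,|\kappa^*_{ij}-\kappa_{ij}|\,d|\nu_{ij}|\geq0.
\end{equation}
This proves (a).

For (b), average (\ref{eq:regret}) over the covariates. With $W(t)$ the unconditional mean of $\phi_{12}(t,O_3,\dots,O_n)$ for the weights $\tilde w$, symmetry gives
$$
E(\tilde c^{\,n}_{\kappa^*}-\tilde c^{\,n}_\kappa)=\binom n2E\int W\,|\kappa^*_{12}-\kappa_{12}|\,d|\nu_{12}|.
$$
Applying (\ref{eq:regret}) instead to two individuals and the impartial weights $w_{ij}=\Delta_{ij}$ shows that $2\pi_{comp}(C_{\kappa^*}-C_\kappa)$ equals the left side of (\ref{eq:concordant}). Let $H=EH_1$. Since $E|\nu_{12}|\leq2H$, it remains to show that $W(t)>0$ for $H$-almost every $t$.

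For $H$-almost every $t$, both $H[0,t]$ and $P(T_1\geq t)$ are positive. Let 1 fail ahead of 2 at such a $t$. If $n\geq4$, then with positive probability individuals $3,\dots,n$ all have events by time $t$. Two of them then form an initial pair, which gives $(1,2)$ positive weight by (\ref{eq:v}). If $n=3$, then $T_3\geq t$ with positive probability, in which case $(1,2)$ is initial and $v^{12}_{12}=1$. If $n=2$, then $W=1$.

For (c), both indices are averages of the same numbers in $[0,1]$. Their difference is therefore at most the total variation distance between their weights, which Lemma~\ref{lem:weights} bounds by $5N/K$. Any two events are comparable in at least one order, so $K\geq\max\{1,\binom N2\}$ and $N\leq2\sqrt K$. Finally, the strong law for U-statistics with bounded kernels \citep[Section 5.4]{Serfling1980} gives $K/\{n(n-1)\}\to\pi_{comp}$ and $c^n_\kappa\to C_\kappa$ almost surely.
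\end{proof}

\section{Characterisation of Proper Weights}\label{sec:char}

Impartiality is necessary for propriety as well as sufficient.

\begin{theorem}\label{thm:char}
A weighted index is proper if and only if its weights are impartial.
\end{theorem}

\begin{proof}
Sufficiency is (\ref{eq:regret}). For necessity, consider the pair $\{1,2\}$ and a time $t$. Fix any outcomes $o_i=(u_i,d_i)$, $i=1,\dots,n$, such that $u_i\geq t$ and $o_i\neq(t,1)$ for $i=1,2$. Let $U_i=u_i$, and put $x_i=u_i$ if $d_i=1$ and $x_i=\infty$ otherwise. For $i\geq3$, let $X_i=x_i$. For $i=1,2$, let $X_i=t$ with probability $p_i\in(0,1)$ and $X_i=x_i$ otherwise.

Take $p_1\neq p_2$, and compare the true model with the prediction that exchanges $p_1$ and $p_2$. On fine grids, the exchange alters only the discrete hazards of individuals 1 and 2 at $t$. Everyone else has discrete hazard 0 or 1 there. Hence the only comparison that changes is the one between 1 and 2 at $t$. The expected score of the true model exceeds that of the false one by $\sgn(p_1-p_2)\Psi(p_1,p_2)$, where
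$$
\Psi(p_1,p_2)=p_1(1-p_2)A-p_2(1-p_1)B+p_1p_2\Gamma.
$$
Here $A$ is $w_{12}$ when $(O_1,O_2)=((t,1),o_2)$, $B$ is $w_{21}$ when $(O_1,O_2)=(o_1,(t,1))$, and $\Gamma$ is $w_{12}-w_{21}$ when $O_1=O_2=(t,1)$.

Propriety and continuity force $\Psi(p,p)=0$ for all $p\in(0,1)$. Thus $\Gamma=0$ and $A=B$. As $A$ does not involve $o_1$ and $B$ does not involve $o_2$, their common value depends on neither.
\end{proof}

This explains the exception $n=3$ in Theorem~\ref{thm:main}(c). Suppose impartial weights for three individuals sum to one whenever $K>0$ and equal $1/3$ on uncensored, untied data. Let $O_1=(1,1)$. If $O_2=(2,0)$ and $O_3=(3,1)$, impartiality gives $w_{12}=1/3$, so $\phi_{13}(1,(2,0))=2/3$. In the same way $\phi_{12}(1,(2,0))=2/3$. The weights then sum to $4/3$ when $O_2=O_3=(2,0)$, a contradiction. Impartial division among three participants meets a similar obstruction \citep{deClippel2008}.

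\section{Incorrect Model Selection in Finite Samples}\label{sec:harrell}

We now measure how far Harrell's index is from being proper. The example has two groups with crossing hazard rates and only administrative censoring, so it satisfies all the assumptions of \citet[Theorem 1]{GM2022}.

\begin{theorem}\label{thm:lower}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item There is a two-group model with hazard rate $\alpha$, bounded censoring times and $\pi_{comp}>0.4$, and an incorrect hazard rate $q$ that reverses the order of the groups on $[0,1)$, such that
$$
Ec^n_q-Ec^n_\alpha>\frac1{40n}.
$$
\item Let $S$ be any proper statistic, not necessarily a weighted index, and let $3\leq k\leq n$. There are predictions and a data set with $2k^2/9\leq K\leq k^2/2$ on which
$$
|S-c^n_\kappa|\geq\frac1{120\sqrt K}.
$$
\end{enumerate}
\end{theorem}

Part (b) shows that the order $K^{-1/2}$ in Theorem~\ref{thm:main}(c) is optimal throughout the range of $K$. The order in (a) is also exact. Indeed, Theorem~\ref{thm:main}(a) and (c) give, for every model with $\pi_{comp}>0$ and every $\kappa$,
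$$
Ec^n_\kappa-Ec^n_{\kappa^*}\leq\frac{20}{(n-1)\pi_{comp}}+2P\Big(K<\frac{n(n-1)\pi_{comp}}2\Big),
$$
and the probability is at most $\exp(-\lfloor n/2\rfloor\pi_{comp}^2/2)$ by the inequality of \citet{Hoeffding1963} for U-statistics.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $\delta\in(0,1)$, let the hazard rates of groups $a$ and $b$ be
$$
\alpha(t|a)=\begin{cases}1+\delta,&0\leq t<1,\\0,&1\leq t<2,\end{cases}
\qquad
\alpha(t|b)=\begin{cases}1,&0\leq t<1,\\1/(2-t),&1\leq t<2,\end{cases}
$$
and let both equal 1 afterwards. Let $U_i=2$. No member of group $b$ is censored. The incorrect model $q$ replaces $1+\delta$ by $1-\delta$. In both models, $\chi$ agrees with the comparison of hazard rates on $[0,2)$.

Consider $k\geq3$ individuals, with $k_a$ in group $a$ and $k_b$ in group $b$. If $x$ of them are censored, then almost surely $K=L_x$, where $L_x=\binom k2-\binom x2$. The two models disagree only on mixed pairs whose first event falls in $[0,1)$. Such a pair adds $1/K$ to $c^k_q-c^k_\alpha$ if its member of group $b$ fails first, and $-1/K$ otherwise.

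Fix a mixed pair. The number $B$ of censored individuals outside it is independent of the pair and is binomial with parameters $k_a-1$ and $e^{-1-\delta}$. If the member of group $a$ fails first, then $K=L_B$. If the member of group $b$ fails first, at time $t<1$, the survivor is censored with probability $e^{-(1+\delta)(1-t)}$. In that case $K=L_{B+1}=L_B-B$, and otherwise $K=L_B$. Therefore
$$
E(c^k_q-c^k_\alpha)=k_ak_b\int_0^1e^{-(2+\delta)t}\Big\{e^{-(1+\delta)(1-t)}E\frac B{L_BL_{B+1}}-\delta E\frac1{L_B}\Big\}dt.
$$
Since $L_x\leq\binom k2$, we obtain, with $\gamma=e^{-2}(1-e^{-1})>0.0855$,
\begin{equation}\label{eq:gain}
\lim_{\delta\downarrow0}E(c^k_q-c^k_\alpha)\geq\gamma\,k_a(k_a-1)k_b\binom k2^{-2}.
\end{equation}
This also holds if one group is empty, as both sides then vanish.

For (a), take $k=n$ and assign each individual to group $a$ with probability $2/3$. Then $E[k_a(k_a-1)k_b]=4n(n-1)(n-2)/27$, so the right side of (\ref{eq:gain}) has mean
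$$
\frac{16\gamma(n-2)}{27n(n-1)}\geq\frac{8\gamma}{27n}>\frac1{40n}.
$$
Any small enough $\delta$ gives the claim. Also $2\pi_{comp}=1-P(D_1=0)^2\geq1-e^{-2}>0.8$.

For (b), take $k_a=\lceil k/2\rceil$ and $k_b=\lfloor k/2\rfloor$, and censor the other $n-k$ individuals at time zero. Almost surely $2k^2/9\leq k_ak_b\leq K\leq k^2/2$. The right side of (\ref{eq:gain}) equals $\gamma(k-2)/\{2(k-1)^2\}$ for even $k$ and $\gamma(k+1)/(2k^2)$ for odd $k$. Both are at least $4\gamma/(9k)>1/(27k)$. For small $\delta$, the incorrect model thus gains more than $1/(27k)$ in mean under Harrell's index, while by (\ref{eq:proper}) it gains nothing under $S$. For one of the two models, $|S-c^n_\kappa|$ must have mean greater than $1/(54k)$. Since $k\leq\sqrt{9K/2}$, the claim follows.
\end{proof}

\section{Risk Scores for General Distributions}\label{sec:scores}

The hazard rate, the negative survival function and the negative median all have the form $q(t|z)=s(t,F_z)$: each individual receives a number computed from that individual's own distribution. One might hope that some generalised hazard rate of this form is optimal for all distributions. The next theorem shows that, in the worst case, no such score improves on a constant score, which has concordance $1/2$. Distributions on $[0,\infty]$ carry the weak topology.

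\begin{theorem}\label{thm:scores}
Let $s(t,F)$ be any real-valued Borel function, and let $\varepsilon>0$. There is a model with finitely many covariate values, atomless lifetime distributions and censoring only at time 1, in which the risk score $q(t|z)=s(t,F_z)$ satisfies
$$
C_q\leq\frac12+\varepsilon,\qquad\text{whereas}\qquad C_{\kappa^*}\geq1-\varepsilon.
$$
\end{theorem}

The distributions used are singular continuous, and the groups are distinguished mainly by one remote digit of the event time. As in proofs of zero--one laws, a measurable function depends only slightly on a remote digit. That slight dependence could still break ties correctly. We therefore add many small differences between the groups at earlier digits. These carry almost no information, but they settle nearly every tie that the remote digit could have settled. The proof is in the Appendix.

\section{Discussion}

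The propriety of the hazard-based concordance index can be made exact. A reweighting of optimal order, together with a pairwise comparison of predicted distributions, makes the true model a maximiser of the expected index at every sample size and for every lifetime distribution. The reweighting changes neither the limit nor the set of maximisers found by Gandy and Matcham. It is of order $1/n$ in a fixed model, so it matters mainly when there are few comparable pairs, or when indices from many small samples are averaged.

Three limitations remain. The index is not strictly proper, and no statistic based only on comparisons can be, since doubling all predicted hazard rates changes no comparison. Its limit depends on the censoring distribution, as does that of Harrell's index \citep{Uno2011}. Finally, we have determined the order of the smallest correction but not its best constant.

\appendix
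\section{Appendix}
\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hahn}]
Let $F_i$ be the distribution of $X_i$, and put $\bar F_i(t)=F_i([t,\infty])$ and $\bar G_i(t)=P(U_i\geq t)$. Independent censoring gives $H_i(dt)=\bar G_i(t)F_i(dt)$ on $[0,\infty)$ and $y_i=\bar F_i\bar G_i$. Let $f_i$ and $f_j$ be the densities of $F_i$ and $F_j$ with respect to $\lambda=F_i+F_j$. Then
$$
\frac{d\nu_{ij}}{d\lambda}=\bar G_i\bar G_j(\bar F_jf_i-\bar F_if_j).
$$
The set $\{\bar F_i=0\}$ is $F_i$-null, and similarly for $j$. The density therefore vanishes $\lambda$-almost everywhere on $\{\bar F_i\bar F_j=0\}$.

By martingale convergence along the dyadic partitions, $F_i(I_r(t))/\lambda(I_r(t))\to f_i(t)$ for $\lambda$-almost every $t$. Also $[\inf I_r(t),\infty]$ decreases to $[t,\infty]$. Hence, almost everywhere on $\{\bar F_i\bar F_j>0\}$,
$$
\frac{h_r(t,F_i)-h_r(t,F_j)}{\lambda(I_r(t))}\longrightarrow\frac{f_i(t)}{\bar F_i(t)}-\frac{f_j(t)}{\bar F_j(t)}.
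$$
Wherever the density of $\nu_{ij}$ is non-zero, this limit has the same sign.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Consider the two terms of $S_\kappa$ that belong to $\{i,j\}$. If both individuals have events at the same time, the terms cancel. If $i$ fails ahead of $j$ at $t$, they sum to $\phi_{ij}(t,O_{-ij})\{\kappa_{ij}(t)-1/2\}$. If $j$ fails ahead of $i$ at $t$, they sum to the negative of this. In all other cases they vanish.

The probability that $i$ fails ahead of $j$ in $dt$ is $\{y_j(t)-H_j(\{t\})\}H_i(dt)$. The measures $H_j(\{t\})H_i(dt)$ and $H_i(\{t\})H_j(dt)$ coincide, since both put mass $H_i(\{t\})H_j(\{t\})$ at each common atom and no mass elsewhere. The difference between the probabilities of the two orders is thus $\nu_{ij}(dt)$. As $O_{-ij}$ is independent of $(O_i,O_j)$, taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
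Let $K>0$, $R=\{a:T_a\geq\sigma\}$ and $m=|R|$. Both members of any comparable pair lie in $R$, so $m\geq2$ and $K\leq N(m-1)$. Call $i$ a first event if $O_i=(\sigma,1)$. The initial pairs are the $(i,j)$ with $i$ a first event and $j\in R\setminus\{i\}$.

\emph{Non-negativity.} Fix $(i,j)\in\mathcal I$. For $l\notin\{i,j\}$, put
$$
x_l=K^{-jl}+N^{-ijl},\qquad\rho_l=\sum_{a\notin\{i,j,l\}}\Delta_{la}.
$$
Counting the pairs in which $l$ is second or first gives $K^{-ij}\leq K^{-ijl}+N^{-ijl}+\rho_l$. Since $i$ is a first event, $\Delta_{la}\leq\Delta_{ia}$, so $K^{-ijl}+\rho_l\leq K^{-jl}$. Thus
\begin{equation}\label{eq:xl}
K^{-ij}\leq x_l\leq K+N.
\end{equation}
There are $K^{-ij}$ terms of the form (\ref{eq:v}). They are therefore well defined and sum to at most one. Hence each $v^{ij}$ is a probability vector, and so is $\tilde w$.

\emph{Impartiality.} Let $k$ fail ahead of $l$ at $t$. Then $l$ lies in $R$ and is not a first event. Consequently, the sample with $l$ deleted determines $\sigma$, the first events, $m$ and $|\mathcal I|$. It also determines the initial pairs that avoid $\{k,l\}$, and whether $(k,l)$ is initial. The terms that contribute to $\tilde w_{kl}$ are the $v^{ij}_{kl}$ for those pairs and possibly $v^{kl}_{kl}$. By (\ref{eq:v}), all of them are computed with $l$ deleted. Thus $\tilde w_{kl}$ is a function of $t$ and $O_{-kl}$. The construction commutes with relabelling, so the same function gives $\tilde w_{lk}$ when $l$ fails ahead of $k$. For the same reason $\tilde w_{kl}=\tilde w_{lk}$ when $O_k=O_l$.

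\emph{Distance from equal weights.} We first bound the remainder $v^{ij}_{ij}$. Put $g=K-K^{-j}$. Deleting $l$ from the sample without $j$ removes at most $N^{-ijl}+1$ pairs in which $l$ is second, and at most $\rho_l+1$ in which $l$ is first. Hence $K-x_l\leq g+2+\rho_l$.

Suppose $K^{-ij}\geq1$, so that $N\geq2$, and let $\sum'$ run over the comparable pairs $(k,l)$ that avoid $\{i,j\}$. If $\rho_l>0$, then $l$ has an event, and there are at most $N-2$ choices of $k$. Thus $\sum'\rho_l\leq(N-2)\sum_l\rho_l=(N-2)K^{-ij}$. With (\ref{eq:xl}),
$$
{\sum}'\frac1{x_l}=\frac{K^{-ij}}K+{\sum}'\frac{K-x_l}{Kx_l}
\leq\frac{K^{-ij}}K+{\sum}'\frac{g+2+\rho_l}{K\,K^{-ij}}
\leq\frac{K^{-ij}+g+N}K.
$$
The final bound holds trivially if $K^{-ij}=0$. Since $i$ is comparable with every member of $R\setminus\{i,j\}$,
\begin{equation}\label{eq:remainder}
v^{ij}_{ij}\geq\frac{K^{-j}-K^{-ij}-N}K\geq\frac{m-2-N}K.
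\end{equation}

Now $\tilde w$ is the average, over first events $i$, of $w^i=(m-1)^{-1}\sum_{j\in R\setminus\{i\}}v^{ij}$. By convexity it suffices to bound the total shortfall $\sum(1/K-w^i_{kl})^+$ for one $i$. The comparable pairs are of three kinds.
\begin{itemize}
\item A pair $(k,l)$ not involving $i$ avoids $m-3$ of the choices of $j$. By (\ref{eq:xl}) and $1/(m-1)\leq N/K$,
$$
w^i_{kl}\geq\frac{m-3}{(m-1)(K+N)}\geq\frac1K\Big(1-\frac2{m-1}-\frac NK\Big)\geq\frac1K\Big(1-\frac{3N}K\Big).
$$
These pairs contribute at most $3N/K$.
\item There are at most $N-1$ pairs $(k,i)$, and they contribute at most $(N-1)/K$.
\item By (\ref{eq:remainder}), each of the $m-1$ pairs $(i,j)$ has $w^i_{ij}\geq1/K-(N+1)/\{(m-1)K\}$. They contribute at most $(N+1)/K$.
\end{itemize}
The total is at most $5N/K$.

\emph{Data without censoring or ties.} The case $n=2$ is immediate. For $n\geq4$, every denominator in (\ref{eq:v}) equals $\binom{n-2}2+n-3=n(n-3)/2$, and every remainder equals $2/n$. There are $n-1$ initial pairs, and each other comparable pair avoids $n-3$ of them. Every comparable pair therefore has weight $2/\{n(n-1)\}$.
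\end{proof}

\subsection{Proof of Theorem \ref{thm:scores}}

Replacing $s$ by $\arctan s$, we may assume that $s$ is bounded.

\emph{The models.} Fix $\eta\in(0,1/2)$ and $J=\lceil1/\eta\rceil$. Choose a positive, continuously differentiable, 1-periodic function $\psi$ with $\int_0^{1/J}\psi>(1-\eta)\int_0^1\psi$. For a prime $p>J$, put $\ell=\lfloor p/J\rfloor$ and $M=\lfloor p^{3/2}\rfloor$, and let $\omega(u)\propto\psi(u/p)$ be a probability distribution on $\mathbb Z_p$. There is a constant $A$, independent of $p$, such that for all large $p$, all $u$ and all $|h|<J$,
\begin{equation}\label{eq:omega}
\omega(\{0,\dots,\ell-1\})\geq1-\eta,\qquad\omega(u)\geq\frac1{Ap},\qquad\Big|\frac{\omega(u+h)}{\omega(u)}-1\Big|\leq\frac Ap.
\end{equation}

For $\theta\in\mathbb Z_p^{\mathbb N}$, let $\mu_\theta$ be the distribution of $t=\sum_{b\geq1}t_bp^{-b}$ when the differences $t_b-\theta_b$ modulo $p$ are independent with distribution $\omega$. This measure is atomless, so the digits $t_b$ are almost surely unique. Let $F_\theta$ have survival function $\exp(-\eta\mu_\theta[0,t])$ for $t\leq1$ and hazard rate 1 afterwards. The map $\theta\mapsto F_\theta$ is continuous, so $g(t,\theta)=s(t,F_\theta)$ is Borel.

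Consider $J$ equally likely groups with distributions $F_{\theta^1},\dots,F_{\theta^J}$, censored at time 1. On $[0,1]$, a product of two of the survival functions lies in $[e^{-2\eta},1]$. Hence every rule $\kappa$ satisfies
\begin{equation}\label{eq:V}
e^{-2\eta}V_\kappa\leq C_\kappa\leq e^{2\eta}V_\kappa,\qquad
V_\kappa=\frac1{J^2}\sum_{i,j=1}^J\int\kappa(t,i,j)\,\mu_{\theta^i}(dt).
\end{equation}

\emph{Two facts about shifts.} For the rest of the proof, $P$ and $E$ refer to the distribution of $(t,\theta)$ when $\theta$ is uniform and $t\sim\mu_\theta$. The pairs $(t_b,\theta_b)$ are independent over $b$. Given $t$ and all the other coordinates of $\theta$, the coordinate $\theta_b$ takes each value with probability at least $1/(Ap)$. Let $e_b$ be the $b$th unit vector.

First, for any bounded measurable $G$ and any $u\in\mathbb Z_p$,
\begin{equation}\label{eq:remote}
E|G(t,\theta+ue_b)-G(t,\theta)|\to0\qquad(b\to\infty).
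\end{equation}
This is clear if $G$ depends on only finitely many coordinates of $\theta$. Such functions are dense in $L^1(P)$, and the distribution of $(t,\theta+ue_b)$ has density at most $\max\omega/\min\omega$ with respect to $P$. This proves (\ref{eq:remote}).

Second, let $a$ be a sum of at most $M$ distinct unit vectors, and let $|h|<J$. By (\ref{eq:omega}), the $\chi^2$ divergence of the distribution of $(t,\theta+ha)$ from $P$ is at most $(1+A^2/p^2)^M-1$. The total variation distance between them thus tends to zero as $p\to\infty$, uniformly in $a$ and $h$.

\emph{Choice of digits.} We choose positions $b_1<\dots<b_M$ in turn. Put $a_0=0$, $a_k=a_{k-1}+e_{b_k}$ and $\tilde a_k=a_{k-1}+\ell e_{b_k}$. For an integer $h$ with $0<|h|<J$, suppressed in the notation, write
$$
g_k=g(t,\theta+ha_k),\qquad\tilde g_k=g(t,\theta+h\tilde a_k),\qquad B_k=\{g_k=g_0\}.
$$
Given $b_1,\dots,b_{k-1}$, take $b_k$ so large that the following hold for every such $h$.
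\begin{enumerate}[(i)]
\item The event $\{\max(|g_k-g_{k-1}|,|\tilde g_k-g_{k-1}|)\geq|g_{k-1}-g_0|>0\}$ has probability at most $1/M$.
\item There is an event $B'$ not involving $\theta_{b_k}$ with $P(B_{k-1}\,\triangle\,B')\leq1/M$.
\end{enumerate}
Property (i) follows from (\ref{eq:remote}) applied to $g_{k-1}$. Property (ii) follows by approximating $B_{k-1}$ by an event that involves finitely many coordinates of $\theta$.

Condition on everything except $\theta_{b_k}$, and regard $g_{k-1}$ as a function of that coordinate. If this function is constant, then $\tilde g_k=g_{k-1}$. If it is not, then a shift by $h$ changes its value at some point, because $h$ generates $\mathbb Z_p$. In that case $g_k\neq g_{k-1}$ with conditional probability at least $1/(Ap)$. Therefore
$$
P(B',\tilde g_k\neq g_{k-1})\leq Ap\,P(B',g_k\neq g_{k-1}).
$$
By (i), $P(B_k\setminus B_{k-1})\leq1/M$, so that
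$$
P(B_{k-1},g_k\neq g_{k-1})=P(B_{k-1}\setminus B_k)\leq P(B_{k-1})-P(B_k)+\frac1M.
$$
The signs of $g_0-\tilde g_k$ and $g_0-g_{k-1}$ can differ only on the event in (i) or on $B_{k-1}\cap\{\tilde g_k\neq g_{k-1}\}$. Using (ii) twice, we obtain
$$
P\{\sgn(g_0-\tilde g_k)\neq\sgn(g_0-g_{k-1})\}\leq\frac2M+Ap\Big\{P(B_{k-1})-P(B_k)+\frac2M\Big\}.
$$
The sum of the right side over $k=1,\dots,M$ is at most $2+3Ap$. Summing also over $h$, we find one $k$ for which the left side is at most $2J(2+3Ap)/M$ for every $h$. This bound tends to zero as $p\to\infty$. Fix this $k$.

\emph{The concordance of the score.} Put $m_h=E\sgn(g_0-\tilde g_k)$ and $\Phi_h(t,\theta)=\sgn(g_0-g_{k-1})$. We have just shown that $m_h=E\Phi_h+o(1)$ as $p\to\infty$. Now $\Phi_{-h}(t,\theta)=-\Phi_h(t,\theta-ha_{k-1})$, so the second fact about shifts gives $m_h+m_{-h}=o(1)$.

Take $\theta^j=\theta+j\tilde a_k$ for $j=1,\dots,J$. When $\theta$ is uniform, so is each $\theta^i$, and $\theta^j=\theta^i+(j-i)\tilde a_k$. The average of $V_q$ over $\theta$ is therefore
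$$
\frac12+\frac1{2J^2}\sum_{i\neq j}m_{j-i}=\frac12+o(1).
$$
For large $p$, some $\theta$ thus gives $V_q\leq1/2+\eta$. Fix this $\theta$.

\emph{The best concordance.} Let $q'(t|j)$ be the indicator that $t_{b_k}-\theta^j_{b_k}\in\{0,\dots,\ell-1\}$ modulo $p$. Since $\theta^j_{b_k}=\theta_{b_k}+j\ell$ and $J\ell\leq p$, at most one group has $q'(t|j)=1$ at any time. By (\ref{eq:omega}), $q'(t|i)=1$ with $\mu_{\theta^i}$-probability at least $1-\eta$. Hence $V_{q'}\geq(1-1/J)(1-\eta)\geq(1-\eta)^2$. By (\ref{eq:V}) and Theorem~\ref{thm:main}(b),
$$
C_q\leq e^{2\eta}\Big(\frac12+\eta\Big),\qquad C_{\kappa^*}\geq C_{q'}\geq e^{-2\eta}(1-\eta)^2.
$$
Taking $\eta$ small completes the proof. \qed

\end{document}
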